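\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}\newcommand{\PP}{\mathbf P}\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\sL}{\mathsf L}
\newcommand{\pH}{{}^{\mathrm p}\mathrm H}
\newcommand{\pot}{\mathbin{{}^{\mathrm p}\!\otimes}}
\newcommand{\pstar}{\mathbin{{}^{\mathrm p}\!\star}}
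\newcommand{\IHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\DM}{DM}\DeclareMathOperator{\DTM}{DTM}\DeclareMathOperator{\MTM}{MTM}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Fl}{Fl}\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{re}\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the integral motivic Satake equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the geometric Satake equivalence for integral mixed Tate motives on Beilinson--Drinfeld Grassmannians, a theorem of Cass, van den Hove and Scholbach. An induction along $\PP^1$-bundles describes the local Satake category by algebras which are direct sums of Tate twists. A trivialization of iterated semi-infinite orbits reduces the global category to the local one and also produces the fusion product. At that point Betti realization loses no information, and the dual group can be read off from the theorem of Mirkovi\'c and Vilonen.
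\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The fiber functor on affine Grassmannians}
Let $G$ be a split reductive group. Mirkovi\'c and Vilonen \cite{MV} identified equivariant perverse sheaves on the complex affine Grassmannian $\Gr_G$ with representations of the dual group $\hat G$. Cass, van den Hove and Scholbach \cite{CHS} proved an analogue for mixed Tate motives with integral coefficients, over bases such as $\Spec\Z$ or $\Spec\mathbf F_p$. Betti realization is not conservative on such motives, and their proof develops every step of the theory again in the motivic setting.

Betti realization is, however, faithful on direct sums of Tate twists over $\Spec\Z$. We give a short route to a situation in which only such sums occur. It consists of two statements about the sum $F$ of the weight functors. In both, $S$ is a base satisfying the Beilinson--Soul\'e vanishing condition, and $\MTM$ denotes mixed Tate motives.

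\begin{theo}[Proposition \ref{monad}]\label{intro.local}
Let $Z_W\subset\Gr_G$ be a finite union of Schubert varieties. Then $F$ identifies $\MTM(L^+G\backslash Z_W)$ with the category of modules in $\MTM(S)$ over an algebra $A_W$ which is a finite direct sum of Tate twists.
\end{theo}

The second statement concerns the Satake category $\Sat^{G,I}$ on the Beilinson--Drinfeld Grassmannian over $\A^I$, where $I$ is a nonempty finite set.

\begin{theo}[Proposition \ref{global}]\label{intro.global}
Convolution at $|I|$ moving points is an equivalence $\MTM(L^+G^I\backslash\Gr_{G^I})\cong\Sat^{G,I}$ which commutes with $F$.
\end{theo}

This is proved before any tensor structure is introduced. The fusion product is then the exterior product on the left hand side, so the fact that it preserves the Satake category needs no further argument.

\subsection{Application: the motivic Satake equivalence}
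We deduce the main theorem of \cite{CHS}. The group $\hat G$ is graded by conjugation with the half sum of its positive coroots. This makes its coordinate ring a Hopf algebra in $\MTM(S)$.

\begin{theo}[{\cite[Theorem 1.3]{CHS}}]\label{main}
Let $S$ be connected, smooth of finite type over a Dedekind ring or a field, and satisfy the Beilinson--Soul\'e vanishing condition. Pin $\hat G$ by isomorphisms $\Lie\hat U_a\cong\Z(-1)$ for its simple roots $a$. Then there is a canonical symmetric monoidal equivalence
\[\Sat^{G,I}\cong\Rep_{\hat G^I}(\MTM(S)).\]
\end{theo}

No statement proved in \cite{CHS} is used. In particular we prove the Whitney--Tate property which is needed to define $\Sat^{G,I}$. Apart from the motivic formalism and the basic geometry of loop groups, we use Braden's theorem and the classical theory over $\C$. The latter enters through the dimension estimate \eqref{dim} and through Theorem \ref{classical}, which identifies a group scheme over $\Z$. Thus, unlike \cite{CHS}, we do not reprove the theorem of \cite{MV}.

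Two steps of \cite{CHS} have already been shortened. Haines \cite{Haines} gave pavings which can replace the galleries of \cite{GL}, and \cite{Central} obtains Whitney--Tate properties from hyperbolic localization. After these changes, the proof still uses motivic nearby cycles and standard objects to construct fusion, and Verdier duality to construct the antipode. It also uses reduced motives and the rational equivalence of Richarz--Scholbach \cite{RS21}. None of these occurs below. For other motivic Satake equivalences, see \cite{vdH} for ramified groups, \cite{Scholze} for Berkovich motives and \cite{PhamNori} for Nori motives.

Several ideas are taken from earlier work. The recursion in Proposition \ref{cells} is that of Deodhar \cite{Deodhar} and Parkinson--Ram--Schwer \cite{PRS}; see also \cite{Haines}. The objects corepresenting the weight functors come from \cite[\S9]{MV}. Their motivic version, Theorem \ref{intro.local} and the comparison of the resulting Hopf algebra with the Betti one are in \cite[\S6]{CHS}. So is, in \cite[\S5]{CHS}, the use of constant terms to detect Tate motives and Satake objects; compare \cite[Ch.~VI]{FS}. The untwisting in Lemma \ref{untwist} is a version in families of an argument of Ng\^o--Polo \cite{NP}. Our contribution is to derive everything motivic from Proposition \ref{cells} and Lemma \ref{untwist}, and to transfer the tensor structure by testing it on free modules.

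\subsection{Outline}
Section \ref{sect.motives} collects formal facts about motives. Section \ref{sect.local} proves Theorem \ref{intro.local}. It works with Iwahori orbits, over which the relevant torsors are visibly trivial. Sections \ref{sect.BD} and \ref{sect.Sat} prove Theorem \ref{intro.global} and construct fusion. Section \ref{sect.Tannaka} proves Theorem \ref{main}.

\section{Motivic sheaves}\label{sect.motives}

\begin{nota}\label{base}
The base $S$ is connected and smooth of finite type over a Dedekind ring or a field, and $\mathrm H^i(S,\Q(n))=0$ for $i<0$ and all $n$. Schemes are of finite type over $S$. A \emph{finite extension} of some objects is an object with a finite filtration having these graded pieces.
\end{nota}

\subsection{Recollections}

\subsubsection{Motives}
Let $\DM(Y)$ be the $\infty$-category of modules over Spitzweck's motivic cohomology spectrum on $Y$ \cite{Spitzweck}. We use the six functors, with base change, the projection formula, localization, homotopy invariance, relative purity and Nisnevich descent \cite{Ayoub,CD}. The functors $f^*,f_*,f_!,f^!$ preserve colimits. Nilpotents do not affect $\DM$, and we ignore them. For $f\colon Y\to S$ put $[Y]=f_!\Z$, so that
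\[f_!f^*M=[Y]\otimes M,\qquad f_*f^!M=\IHom([Y],M).\]
A decomposition of $Y$ is \emph{filtrable} if its pieces are the successive differences in a finite chain of closed subsets. If $j$ runs through the inclusions of the pieces, a motive $N$ is then a finite extension of the $j_!j^*N$, and also of the $j_*j^!N$.

\subsubsection{Tate motives}
Motivic cohomology with finite coefficients vanishes in negative degrees \cite{Geisser,Spitzweck}. So $\mathrm H^i(S,\Z(n))$ embeds into $\mathrm H^i(S,\Q(n))$ for $i\le0$. Together with the known groups in weights $n\le0$, this gives $\mathrm H^0(S,\Z)=\Z$ and
\begin{equation}\label{vanishing}
\mathrm H^i(S,\Z(n))=0\quad\text{if } i<0,\ \text{ or } n<0,\ \text{ or } n=0\ne i.
\end{equation}
The category $\DTM(S)$ of Tate motives is generated under colimits and shifts by the $\Z(n)$. It has a t-structure whose aisle $\DTM(S)^{\le0}$ is generated under colimits and extensions by the $\Z(n)$ \cite[Proposition 1.4.4.11]{HA}. Truncation commutes with filtered colimits. By \eqref{vanishing} the heart $\MTM(S)$ contains the $\Z(n)$. Its tensor product is $\pot=\pH^0(-\otimes-)$.

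A direct sum of motives $\Z(n)$ is called \emph{free}. Tensoring with a free motive is t-exact. By Borel's computation of $K_*(\Z)\otimes\Q$, the base $\Spec\Z$ is allowed in Notation \ref{base}, and $\mathrm H^0(\Spec\Z,\Z(n))=0$ for $n\neq0$. Hence
\begin{equation}\label{free}
\text{free motives over $\Spec\Z$ form the category of graded free abelian groups.}
\end{equation}

A motive on a stratified scheme is \emph{stratified Tate} if its $*$-restriction to each stratum is Tate. The stratification is \emph{Whitney--Tate} if $*$-pushforward from the strata preserves this property. In that case the perverse t-structure is obtained by gluing \cite[\S1.4]{BBD}. On a smooth stratum of relative dimension $d$ one uses the aisle generated by the $\Z(n)[d]$. The heart is again denoted by $\MTM$.

\subsubsection{Equivariant motives}
Let $H$ be a smooth affine group of relative dimension $h$ acting on $Z$. Then $\DM(H\backslash Z)$ is the limit of $\DM$ over the bar construction; see \cite[\S\S2.2, 3.1]{RS20}. We use $*$-pullbacks, which by purity gives the same category as $!$-pullbacks. It depends only on the Nisnevich quotient stack. It does not change if $H$ is divided by a split unipotent normal subgroup acting trivially. The forgetful functor $u^*$ is conservative and commutes with the four functors attached to an equivariant map. It has a left adjoint $u_\sharp$, and smooth base change gives
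\begin{equation}\label{average}
u^*u_\sharp=\mathrm{act}_!\,\mathrm{pr}^*(h)[2h],\qquad \mathrm{act},\mathrm{pr}\colon H\times Z\to Z.
\end{equation}
An equivariant motive is Tate, or mixed Tate, if its underlying motive is. We usually omit $u^*$.

\subsubsection{Realizations}
For schemes over $\Spec\Z$, a \emph{realization} $\re$ is one of two functors. The first is pullback along $S\to\Spec\Z$. The second is Betti realization, with values in complexes of sheaves on the complex points \cite{AyoubBetti,Levine}. Both are symmetric monoidal and commute with $f^*$ and $f_!$. They therefore extend to equivariant motives and commute with $u_\sharp$. After a choice of $\sqrt{-1}$, Betti realization acts on the category \eqref{free} by forgetting the grading. In particular it is faithful there.

\subsubsection{Hyperbolic localization}\label{Braden}
Let $\Gm$ act Zariski-locally linearizably on $Z$. Write $Z^0\xleftarrow{b^\pm}Z^\pm\xrightarrow{a^\pm}Z$ for the fixed locus, the attractor and the repeller. As $Z^0$ is open and closed in $Z^+\times_ZZ^-$, base change gives a map
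\[\eta\colon\mathrm{id}\to b^+_!a^{+*}a^-_!b^{-*}.\]
Braden's theorem says that the induced map $b^-_*a^{-!}\to b^+_!a^{+*}$ is an isomorphism on $\Gm$-equivariant objects \cite{Braden,DG,Richarz}. For the motivic stable homotopy category see \cite[\S2]{Pham}. The case of $\DM$ follows by forgetting the module structure.

\subsection{Good motives}

\begin{defi}
A motive over $S$ is \emph{good of rank $r$} if it is a finite extension of $r$ copies of $\Z$ and of motives $\Z(a)[b]$ with $a,b\ge1$. A scheme $Y$ is \emph{$d$-good of rank $r$} if $[Y](d)[2d]$ is good of rank $r$.
\end{defi}

\begin{lemm}\label{good}
Let $M$ be good of rank $r$.
\begin{enumerate}
\item There is a fiber sequence $M'\to M\to\Z^r$, where $M'$ is a finite extension of motives $\Z(a)[b]$ with $a,b\ge1$. So $M\in\DTM(S)^{\le0}$ and $\pH^0M=\Z^r$. Over $\Spec\Z$, realizations carry $M\to\pH^0M$ to the truncation map.
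\item The functors $M\otimes-$ and $\IHom(M,-)$ preserve $\DTM(S)$. The first is right t-exact and the second is left t-exact.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $M_1\to M\to M_2$ be an extension of good motives for which the maps $M_i\to\Z^{r_i}$ have been found. By \eqref{vanishing} we have $\Hom(M_2,\Z[1])=0$, so the first map extends to $M$. The resulting map $M\to\Z^{r_1}\oplus\Z^{r_2}$ has as fiber an extension of $M_1'$ and $M_2'$. This gives the sequence by induction. The remaining assertions are checked on the graded pieces.
\end{proof}

\begin{lemm}\label{goodschemes}
\begin{enumerate}
\item A scheme with a filtrable decomposition into $d$-good pieces is $d$-good, and ranks add.
\item The product of a $d$-good and a $d'$-good scheme is $(d+d')$-good.
\item A $d$-good scheme is $(d+1)$-good of rank $0$.
\item Let $Y$ be $d$-good, and let $Y'$ be the complement of $k\ge0$ disjoint sections in an $\A^1$-bundle over $Y$. Then $Y'$ is $(d+1)$-good of the same rank.
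\end{enumerate}
\end{lemm}

\begin{proof}
The first three parts follow from localization, the K\"unneth formula and the definition. In (4), $[Y']$ is an extension of $[Y](-1)[-2]$ and $k$ copies of $[Y][-1]$.
\end{proof}

\begin{lemm}\label{conf}
Let $q\colon Y\to S$ be the space of $n$ distinct ordered points of $\A^1$. Then $Y$ is a base as in Notation \ref{base}, and $q^*$ is t-exact for the unshifted t-structures. For $M\in\MTM(S)$, the motive $q_*q^*M$ is Tate and $M=\tau^{\le0}q_*q^*M$. In particular $q^*$ is fully faithful on $\MTM(S)$.
\end{lemm}

\begin{proof}
Add the points one at a time. By Lemma \ref{goodschemes}(4), $q_\sharp\Z=[Y](n)[2n]$ is good of rank one. The counit $q_\sharp\Z\to\Z$ generates $\mathrm H^0(Y,\Z)$, so up to sign it is the map in Lemma \ref{good}(1). Since $q_*q^*N=\IHom(q_\sharp\Z,N)$, the cofiber of $N\to q_*q^*N$ is a finite extension of motives $N(-a)[-b]$ with $b\ge1$. All claims follow by adjunction.
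\end{proof}

\subsection{Monadicity}

\begin{lemm}\label{Beck}
Let $\cC$ be a presentable stable category, and let $F\colon\cC\to\DM(S)$ be conservative and preserve colimits. Suppose $F$ has a left adjoint $\sL$, and that the monad $F\sL$ is $R\otimes-$ for an algebra $R\in\DTM(S)^{\le0}$. Put $\cC'=F^{-1}(\DTM(S))$.

Then $\cC'$ is generated under colimits and shifts by the $\sL\Z(n)$. It has a unique t-structure for which $F$ is t-exact, and its aisle $\cC'^{\le0}$ is generated by the $\sL\Z(n)$. The functor $F$ identifies the heart with $\Mod_{\pH^0R}(\MTM(S))$.
\end{lemm}

\begin{proof}
The $\sL\Z(n)$ lie in $\cC'$, and they generate it because $F$ is conservative. Consider the t-structure which they generate. For it, $F$ is left t-exact by adjunction, and right t-exact because $R\in\DTM(S)^{\le0}$. A conservative t-exact functor detects both aisles, which gives uniqueness. On hearts, $F$ is exact and conservative with left adjoint $\pH^0\sL$, and the monad is $\pH^0R\pot-$. Beck's theorem applies.
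\end{proof}

\section{Affine Grassmannians}\label{sect.local}

\subsection{Recollections}\label{geometry}
Fix a split maximal torus and a Borel subgroup $T\subset B\subset G$ over $\Z$. Let $2\rho$ be the sum of the positive roots and $w_0$ the longest element of the Weyl group. The objects below are defined over $\Z$ and pulled back to $S$. For the facts recalled here see \cite[\S4]{RS20}, \cite[\S3]{HR} and \cite{Zhu}.

For a dominant cocharacter $\mu$, the $L^+G$-orbit $\Gr^\mu\subset\Gr=\Gr_G$ is smooth of relative dimension $d_\mu=\langle2\rho,\mu\rangle$. We take $e_\mu=t^{w_0\mu}$ as its base point. The letter $W$ denotes a finite set of dominant cocharacters which is closed downwards for the dominance order. The union $Z_W$ of the $\Gr^\mu$ with $\mu\in W$ is projective, and $L^+G$ acts on it through a jet group $H$, of relative dimension $h$. We put $\DM(L^+G\backslash Z_W)=\DM(H\backslash Z_W)$. Motives supported on some $Z_W$ are called \emph{bounded}.

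The Iwahori orbits $C\subset\Gr^\mu$ are affine spaces and form a filtrable decomposition. The orbit map $\alpha\colon H\to\Gr^\mu$, $g\mapsto ge_\mu$, is smooth. It has a section over each $C$, given by a product of affine root groups and a Weyl group element. The stabilizer $K_\mu\subset H$ of $e_\mu$ is an extension of a split reductive group by a split unipotent group. By its Bruhat decomposition and Lemma \ref{goodschemes},
\begin{equation}\label{stab}
K_\mu\text{ is $(h-d_\mu)$-good of rank one.}
\end{equation}

Let $\Fl$ be the affine flag variety, with Iwahori orbits $\Fl^x$ indexed by the extended affine Weyl group. Every Iwahori orbit in $\Gr$ is the isomorphic image of some $\Fl^x$. A simple affine reflection $s$ gives a $\PP^1$-bundle $\pi_s\colon\Fl\to\Fl_s$. If $xs>x$, then $\Fl^x$ is a section of $\pi_s$ over its image, and $\Fl^{xs}$ is the complement of this section.

Let $\Gm$ act through a regular cocharacter of $T$, and let $U$ be the maximal unipotent subgroup of $G$ which it contracts. The attractors of the fixed points in $\Gr$, $\Fl$ and $\Fl_s$ are the $LU$-orbits. They induce filtrable decompositions of the Schubert varieties. D\'evissage along a central series of $U$ gives sections of the orbit maps of $LU$. For instance, each $R$-point of $LU\cdot t^\nu\subset\Gr$ has a unique representative
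\begin{equation}\label{normalform}
t^\nu v,\qquad v\in\ker\big(U(R[t^{-1}])\to U(R)\big).
\end{equation}
For a dominant regular cocharacter, we write $\cS^+_\nu$ and $\cS^-_\nu$ for the attractor and the repeller of $t^\nu\in\Gr$. By \cite[Theorem 3.2]{MV},
\begin{equation}\label{dim}
\dim(\cS_\nu^\pm\cap\Gr^\mu)_\C\le\langle\rho,\mu\pm\nu\rangle.
\end{equation}

\subsection{Intersections of Iwahori orbits and semi-infinite orbits}

\begin{prop}\label{cells}
Let $C\subset\Gr^\mu$ be an Iwahori orbit. If $\cS^\pm_\nu\cap C$ is nonempty, it is $\langle\rho,\mu\pm\nu\rangle$-good.
\end{prop}

\begin{proof}
We may work over $\Z$. Let $\Gm$ act through any regular cocharacter, and let $Y(x,w)\subset\Fl^x$ be the locus attracted to the fixed point $w$. We claim that $Y(x,w)$ is $d$-good for every integer $d\ge\dim Y(x,w)_\C$, where $\dim\emptyset=-\infty$. This suffices by \eqref{dim}, since $\cS^\pm_\nu\cap C$ is filtrably decomposed into such schemes.

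We use induction on the length of $x$. In length zero, $\Fl^x$ is a point. Now let $xs>x$, and let $V\subset\Fl_s$ be the attractor of a fixed point. The fiber $\PP^1$ over that point contains two fixed points $w$ and $w'$, where $w'$ attracts $\PP^1\setminus\{w\}$. Translating this fiber by a section of $LU\to V$ identifies $\pi_s^{-1}(V)$ with $V\times\PP^1$. Translation by $LU$ does not change limits. So the attractor of $w$ is the section $\sigma=V\times\{w\}$, and the attractor of $w'$ is its complement.

Over $V\cap\pi_s(\Fl^x)$ we have the two sections $\sigma$ and $\Fl^x$. They agree over a closed subscheme isomorphic to $Y(x,w)$, and they are disjoint over its complement, which is isomorphic to $Y(x,w')$. As $\Fl^{xs}$ is the complement of the second section, we find:
\begin{itemize}
\item $Y(xs,w)\cong Y(x,w')$;
\item $Y(xs,w')$ has a closed part which is an $\A^1$-bundle over $Y(x,w)$, and its open complement is an $\A^1$-bundle over $Y(x,w')$ with one section removed.
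\end{itemize}
Both bundles raise the dimension by one, so the claim follows from Lemma \ref{goodschemes}.
\end{proof}

\subsection{The fiber functor}
We first treat a single orbit.

\begin{lemm}\label{orbit}
Write $d=d_\mu$, $e=e_\mu$ and $\pi\colon\Gr^\mu\to S$. Let $N\in\DM(H\backslash\Gr^\mu)$.
\begin{enumerate}
\item If $b\colon Y\to\Gr^\mu$ factors through an Iwahori orbit and $f=\pi b$, then $b^*N\cong f^*e^*N$ and $b^!N\cong f^!e^*N(-d)[-2d]$.
\item The motive $N$ is Tate if and only if $e^*N$ is Tate.
\item The perverse t-structure on $\DTM(\Gr^\mu)$ induces one on equivariant Tate motives. For it, $e^*[-d]$ is t-exact and conservative, and $\pi^*[d]\colon\MTM(S)\to\MTM(H\backslash\Gr^\mu)$ is an equivalence.
\end{enumerate}
\end{lemm}

\begin{proof}
By equivariance, $\alpha^*N$ is the pullback of $e^*N$ to $H$. The map $b$ lifts through the smooth map $\alpha$, so (1) follows from purity.

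The map $\alpha$ is smooth and surjective on points over every field, so it has sections Nisnevich-locally. Hence $\DM(H\backslash\Gr^\mu)=\DM(K_\mu\backslash S)$, and $e^*$ is the forgetful functor. By \eqref{average} and \eqref{stab}, Lemma \ref{Beck} applies to $e^*[-d]$, with $R$ good of rank one. So $\pH^0R=\Z$, and the heart of $\cC'$ consists of the $\pi^*M[d]$ with $M\in\MTM(S)$.

The generators $\sL\Z(n)$ lie in finitely many nonpositive degrees, because $R$ does. They are therefore finite extensions of objects $\pi^*M[d+k]$ with $k\ge0$. This shows that all objects of $\cC'$ are Tate, which proves (2). It also shows that $\cC'\to\DTM(\Gr^\mu)$ is right t-exact.

For left t-exactness, suppose $M=e^*N[-d]$ lies in degrees $\ge0$. By (1), $\pi_*N[-d]$ is a finite extension of the $M(-c)[-2c]$, where $c$ runs through the codimensions of the Iwahori orbits. Hence $\Hom(\Z(n)[d+k],N)=0$ for $k>0$.
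\end{proof}

Let $S\xleftarrow{f^\pm_\nu}\cS^\pm_\nu\cap Z_W\xrightarrow{a^\pm_\nu}Z_W$ be the natural maps. Using \S\ref{Braden}, define functors $\DM(H\backslash Z_W)\to\DM(S)$ by
\begin{equation}\label{F}
F_\nu=f^+_{\nu!}a_\nu^{+*}[\langle2\rho,\nu\rangle]\cong f^-_{\nu*}a_\nu^{-!}[\langle2\rho,\nu\rangle],\qquad F=\bigoplus_\nu F_\nu.
\end{equation}
The sum is finite.

\begin{prop}\label{detect}
The functor $F$ is conservative, and $\cA\in\DM(H\backslash Z_W)$ is stratified Tate if and only if $F(\cA)$ is Tate. The stratification of $Z_W$ is Whitney--Tate, and $F$ is t-exact for the perverse t-structure.
\end{prop}

\begin{proof}
Let $\iota\colon\Gr^\mu\to Z_W$ be a stratum, $N\in\DM(H\backslash\Gr^\mu)$ and $M=e_\mu^*N[-d_\mu]$. Decompose $\Gr^\mu$ into Iwahori orbits $C$. By Lemma \ref{orbit}(1) and the two formulas in \eqref{F}:
\begin{align*}
F_\nu(\iota_!N)&\text{ is a finite extension of the }\ [\cS^+_\nu\cap C][\langle2\rho,\mu+\nu\rangle]\otimes M,\\
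F_\nu(\iota_*N)&\text{ is a finite extension of the }\ \IHom\big([\cS^-_\nu\cap C][\langle2\rho,\mu-\nu\rangle],M\big)(-d_\mu).
\end{align*}
By Proposition \ref{cells}, the shifted motives of the intersections are twists of good motives. So $F\iota_!$ and $F\iota_*$ preserve Tate motives by Lemma \ref{good}(2). The first is right t-exact and the second is left t-exact. In particular $F$ sends stratified Tate motives to Tate motives.

Now let $\mu$ be maximal in $W$. Then $\Gr^\mu$ is an open $\Gm$-stable neighborhood of $e_\mu$ in $Z_W$, and all its tangent weights at $e_\mu$ are negative. So $\cS^+_{w_0\mu}\cap Z_W$ is the point $e_\mu$, and $F_{w_0\mu}(\cA)=e_\mu^*\cA[-d_\mu]$. If $F(\cA)$ is Tate (resp.\ zero), then so is $\iota^*\cA$ by Lemma \ref{orbit}. Then $F$ sends the cofiber of $\iota_!\iota^*\cA\to\cA$ to a Tate motive (resp.\ to zero). This cofiber has smaller support, so the first sentence of the proposition follows by induction on $W$.

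This criterion shows that $\iota_*N$ is stratified Tate for every equivariant Tate motive $N$ on a stratum. So the stratification is Whitney--Tate, and the t-structures of Lemma \ref{orbit} glue. Finally, $\cA$ is a finite extension of the $\iota_!\iota^*\cA$, and also of the $\iota_*\iota^!\cA$. The first description gives right t-exactness of $F$ and the second gives left t-exactness.
\end{proof}

\subsection{The monad of the fiber functor}
By the second formula in \eqref{F}, $F_\nu$ has the left adjoint
\[\sL_\nu=u_\sharp a^-_{\nu!}f_\nu^{-*}[-\langle2\rho,\nu\rangle].\]
Put $\sL=\bigoplus\sL_\nu$. The unit of the adjunction $\sL\dashv F$ is composed of the map $\eta$ of \S\ref{Braden} and the unit of $u_\sharp$. Both functors and the unit are $\DM(S)$-linear. So the monad is $R_W\otimes-$ for the algebra $R_W=F\sL\Z$.

\begin{prop}\label{monad}
The motive $F_\lambda\sL_\nu\Z$ is zero unless $\lambda-\nu$ lies in the coroot lattice, in which case its twist by $\langle\rho,\lambda-\nu\rangle$ is good. Hence $A_W=\pH^0R_W$ is free of finite rank, and $F$ induces an equivalence
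\[\MTM(L^+G\backslash Z_W)\cong\Mod_{A_W}(\MTM(S)).\]
\end{prop}

\begin{proof}
Let $Y$ be the scheme of pairs $(g,z)\in H\times Z_W$ with $z\in\cS^-_\nu$ and $gz\in\cS^+_\lambda$. It is empty unless $\lambda-\nu$ lies in the coroot lattice. Put $k=\langle\rho,\lambda-\nu\rangle$. By \eqref{average} and base change, $F_\lambda\sL_\nu\Z=[Y](h)[2h+2k]$. So we must show that $Y$ is $(h+k)$-good.

Decompose $Y$ according to the Iwahori orbits $C\ni z$ and $C'\ni gz$, which lie in a common $\Gr^\mu$. Choose sections $\sigma$ and $\sigma'$ of $\alpha$ over $C$ and $C'$. The map $(g,z)\mapsto(z,\,gz,\,\sigma'(gz)^{-1}g\,\sigma(z))$ identifies the corresponding piece with
\[(\cS^-_\nu\cap C)\times(\cS^+_\lambda\cap C')\times K_\mu.\]
By Proposition \ref{cells} and \eqref{stab}, this piece is $d$-good for
\[d=\langle\rho,\mu-\nu\rangle+\langle\rho,\mu+\lambda\rangle+h-\langle2\rho,\mu\rangle=h+k.\]
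The remaining assertions follow from Lemmas \ref{good} and \ref{Beck} and Proposition \ref{detect}.
\end{proof}

Let $P_W=\pH^0\sL\Z$ be the object corresponding to the free module $A_W$. Every $\cA\in\MTM(L^+G\backslash Z_W)$ is a quotient of $P_W\otimes F(\cA)$.

This section also applies to sheaves on the complex points, with $\DTM(S)$ replaced by the derived category of abelian groups. There it recovers \cite[\S\S9--11]{MV}. The resulting algebra $A_W^{\mathrm B}$ is the endomorphism algebra of $F$ on equivariant perverse sheaves on $Z_W(\C)$.

\begin{lemm}\label{realize}
A realization carries the algebra $A_W$ and the object $P_W$ over $\Spec\Z$ to their counterparts in its target. Let $\cA\in\MTM(L^+G\backslash Z_W)$ be an object over $\Spec\Z$ such that $F(\cA)$ is free of finite rank. Then $\re(\cA)$ lies in the heart, and the $A_W$-module $F(\cA)$ realizes to the module $F(\re\cA)$.
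\end{lemm}

\begin{proof}
The functors $F$ and $\sL$ and the unit are built from $f^*$, $f_!$ and $u_\sharp$. So $\re$ commutes with them, and hence with the counit. It therefore respects the algebra $R_W$ and its action on $F(\cA)$. By Proposition \ref{monad} and Lemma \ref{good}(1), it respects the truncation $R_W\to A_W$. The statements about $P_W$ and about the heart can be checked after applying $F$.
\end{proof}

For the group $G^I$ and $W=\prod W_i$, the functors $F$ and $\sL$ and the unit are exterior products. Thus
\begin{equation}\label{products}
A_W=\bigotimes\nolimits_iA_{W_i},\qquad P_W=\boxtimes_iP_{W_i},
\end{equation}
and exterior products of motives correspond to exterior products of modules.

\section{Beilinson--Drinfeld Grassmannians and convolution}\label{sect.BD}

\subsection{Stratifications}
Let $X=\A^1_S$, and let $p\colon X^I\to S$ be the projection. For a surjection $\phi\colon I\to J$, let $i_\phi\colon X^\phi\to X^I$ be the locus where $x_i=x_{i'}$ holds exactly when $\phi(i)=\phi(i')$. Let $c_\phi$ be its codimension. The open stratum is $j\colon X^\circ\to X^I$, with structure map $q\colon X^\circ\to S$. Base changes of these maps are denoted by the same letters. By Lemma \ref{conf}, Section \ref{sect.local} applies over each base $X^\phi$.

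Stratified Tate motives on $X^I$ are generated by twists of the constant motives on the closures of the strata. These closures are affine spaces, so by purity the $i_\phi^!$ preserve Tate motives. By localization, the stratification of $X^I$ is therefore Whitney--Tate.

We recall the following from \cite[\S3]{HR} and \cite[\S3.1]{Zhu}. The ind-scheme $\Gr_{G,I}$ classifies a point of $X^I$ and a $G$-torsor on $X$ which is trivialized away from the $x_i$. It is ind-projective over $X^I$ and has an action of the global positive loop group $L^+_IG$. Over $X^\phi$, factorization identifies it with $\Gr_{G^J}\times X^\phi$, acted on by $L^+G^J$. Its strata are the $\Gr_{G^J}^\mu\times X^\phi$.

From now on $W$ refers to the group $G^I$. Let $Z_{I,W}\subset\Gr_{G,I}$ be the closure of $Z_W\times X^\circ$. It is a finite union of strata, on which $L^+_IG$ acts through a jet group. For a dominant regular cocharacter, the fixed locus, attractor and repeller in $\Gr_{G,I}$ are $\Gr_{T,I}$, $\Gr_{B,I}$ and $\Gr_{B^-,I}$ \cite[Theorem 3.17]{HR}. The last two are disjoint unions of the loci $\cS^\pm_{\nu,I}$ of degree $\nu\in X_*(T)$, which decompose $Z_{I,W}$ filtrably.

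The fixed locus of $Z_{I,W}$ is finite over $X^I$. So both formulas in \eqref{F}, now using $\cS^\pm_{\nu,I}$, define the same functor
\[F\colon\DM(L^+_IG\backslash Z_{I,W})\to\DM(X^I).\]
By the first formula, $F$ commutes with $*$-pullback and $!$-pushforward in the base. By the second, it commutes with $!$-pullback and $*$-pushforward in the base. Over $X^\phi$ it is the fiber functor of $G^J$.

\begin{nota}
We shift the perverse t-structures over $X^I$ by $|I|$, so that $p^*M$ lies in the heart for $M\in\MTM(S)$. On the stratum $X^\phi$, the heart is then $\MTM(X^\phi)[-c_\phi]$, where $\MTM(X^\phi)$ is the heart containing $\Z$.
\end{nota}

\begin{prop}\label{detectBD}
The functor $F$ is conservative, and $\cB\in\DM(L^+_IG\backslash Z_{I,W})$ is stratified Tate if and only if $F(\cB)$ is. The stratification of $Z_{I,W}$ is Whitney--Tate, and $F$ is t-exact.
\end{prop}

\begin{proof}
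Since $F$ commutes with the $i_\phi^*$, the first sentence follows from Proposition \ref{detect} over the bases $X^\phi$. If $\cB$ is equivariant and stratified Tate over $X^\phi$, then $F(i_{\phi*}\cB)=i_{\phi*}F(\cB)$ is stratified Tate, and hence so is $i_{\phi*}\cB$. Together with Proposition \ref{detect}, this gives the Whitney--Tate property. The functor $F$ is t-exact over each $X^\phi$ and commutes with $i_\phi^*$ and $i_\phi^!$, so it is t-exact.
\end{proof}

\subsection{The convolution functor}
Choose an ordering $I=\{1,\dots,n\}$. Let $\widetilde\Gr_I$ classify a point of $X^I$ together with a chain of $G$-torsors $\cE_0,\dots,\cE_n$ on $X$, where $\cE_0$ is trivial, and isomorphisms $\beta_k\colon\cE_k\to\cE_{k-1}$ away from $x_k$. There are maps
\[(L^+G\backslash\Gr)^I\xleftarrow{\ \pos\ }L^+_IG\backslash\widetilde\Gr_I\xrightarrow{\ m\ }L^+_IG\backslash\Gr_{G,I}.\]
The map $m$ remembers $\cE_n$ and is ind-projective. The map $\pos$ records each $\beta_k$ on the formal disc with coordinate $t-x_k$.

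For $\pos$ to land in the Nisnevich quotient, $\cE_{k-1}$ must be Nisnevich-locally trivial on this disc. By smoothness of $G$, it suffices to check that its fiber at $x_k$ is trivial for chains defined over a field. In that case $\cE_{k-1}$ is generically trivial. It therefore reduces to $B$ by properness of $G/B$, and $B$-torsors over a field are trivial.

On bounded parts all group actions factor through jet groups, and we obtain
\[\Phi=m_!\pos^*\colon\DM(L^+G^I\backslash Z_W)\to\DM(L^+_IG\backslash Z_{I,W}).\]
By factorization, $j^*\Phi=q^*$.

\begin{lemm}\label{untwist}
The motive $F\Phi(\cA)$ is a finite extension of the $p^*F_{(\nu_1,\dots,\nu_n)}(\cA)$, for $(\nu_k)\in X_*(T)^I$. In particular $\Phi$ preserves stratified Tate motives and is t-exact.
\end{lemm}

\begin{proof}
By base change, $F_\nu\Phi(\cA)$ is the shifted $!$-pushforward to $X^I$ of the restriction of $\pos^*\cA$ to $m^{-1}(\cS^+_{\nu,I})$. Decompose this locus filtrably by the conditions $\cE_k\in\cS^+_{\nu_1+\dots+\nu_k,I}$ for all $k$, where $\sum\nu_k=\nu$. A piece classifies chains of $B$-torsors in which $\beta_k$ has degree $\nu_k$. We claim that it is isomorphic to
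\[\cS^+_{\nu_1}\times\dots\times\cS^+_{\nu_n}\times X^I.\]

Given a point of this product, let $g_k(t)$ be the representatives \eqref{normalform}. Take all $\cE_k$ to be trivial, and put $\beta_k=g_k(t-x_k)$. Every chain arises in exactly one way. Indeed, once $\cE_{k-1}$ has been trivialized on $X$, the pair $(\cE_k,\beta_k)$ is a point of $\cS^+_{\nu_k}$. The representative of this point then trivializes $\cE_k$ on $X$.

Under this isomorphism, $\pos$ is the projection to $\prod\cS^+_{\nu_k}$ followed by the natural map to $(L^+G\backslash\Gr)^I$. So the piece contributes $p^*F_{(\nu_1,\dots,\nu_n)}(\cA)$. The last assertion follows from Propositions \ref{detect} and \ref{detectBD}.
\end{proof}

\section{The global Satake category}\label{sect.Sat}

\subsection{Comparison with the local category}
The following is the definition of \cite[\S5.2]{CHS}, up to our shift of the t-structure.

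\begin{defi}
For $M\in\MTM(S)$, let $\IC_{\mu,M}$ be the intermediate extension of the pullback of $M[d_\mu]$ to the stratum $\Gr^\mu_{G^I}\times X^\circ$. Let $\Sat^{G,I}_W\subset\MTM(L^+_IG\backslash Z_{I,W})$ be the full subcategory of objects having a finite filtration with quotients of this form. Put $\Sat^{G,I}=\colim_W\Sat^{G,I}_W$, where the colimit is taken in presentable categories.
\end{defi}

\begin{prop}\label{global}
\begin{enumerate}
\item An object $\cB\in\DM(L^+_IG\backslash Z_{I,W})$ lies in $\Sat^{G,I}_W$ if and only if $F(\cB)\cong p^*M$ for some $M\in\MTM(S)$. In that case $\cB=j_{!*}j^*\cB$.
\item The functor $\Phi$ restricts to an equivalence $\MTM(L^+G^I\backslash Z_W)\cong\Sat^{G,I}_W$. It agrees with $j_{!*}q^*$, and so does not depend on the ordering of $I$.
\item On this category, the identification $j^*F\Phi=q^*F$ extends uniquely to an isomorphism $F\Phi\cong p^*F$.
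\end{enumerate}
\end{prop}

\begin{proof}
Let $\cC$ be the category of those $\cB$ with $F(\cB)\cong p^*M$ for some $M\in\MTM(S)$. It is stable under extensions, because $p^*$ is fully faithful on $\DM(S)$. Its objects are mixed Tate by Proposition \ref{detectBD}. Moreover $F(i_\phi^*\cB)$ lies in degree $0$, and $F(i_\phi^!\cB)$ lies in degree $2c_\phi$ by purity. If $c_\phi>0$, these degrees are strictly below and strictly above the degree $c_\phi$ of the heart. Hence $\cB=j_{!*}j^*\cB$.

By Lemma \ref{untwist}, $\Phi$ maps $\MTM(L^+G^I\backslash Z_W)$ into $\cC$. So it equals $j_{!*}q^*$ there. Part (3) now follows from the full faithfulness in Lemma \ref{conf}.

Next we show that $\Phi$ is an equivalence onto $\cC$. The functor $F$ commutes with the adjoint functors $q^*$ and $q_*$, compatibly with unit and counit, by the second formula in \eqref{F} and smooth base change. It also commutes with truncations. Consider the maps
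\[\cA\to\tau^{\le0}q_*q^*\cA,\qquad q^*\tau^{\le0}q_*j^*\cB\to j^*\cB\]
for $\cA$ mixed Tate and $\cB\in\cC$. By Lemma \ref{conf} and Proposition \ref{detect}, the two pushforwards are stratified Tate and lie in degrees $\ge0$. By Lemma \ref{conf} again, both maps become isomorphisms after applying $F$. So they are isomorphisms. The first shows that $q^*$, and hence $\Phi$, is fully faithful on the heart. The second shows that $\cB=\Phi(\tau^{\le0}q_*j^*\cB)$.

It remains to show that $\cC=\Sat^{G,I}_W$. The functor $q^*$ is t-exact, as one sees after applying $F$. It commutes with $!$- and $*$-pushforward from the strata of $Z_W$, hence with intermediate extension. So $\Phi$ sends the intermediate extension of $M[d_\mu]$ from $\Gr^\mu_{G^I}$ to $\IC_{\mu,M}$. By recollement and Lemma \ref{orbit}(3), every object of $\MTM(L^+G^I\backslash Z_W)$ has a finite filtration by such intermediate extensions. As $\Phi$ is exact, this gives $\cC\subset\Sat^{G,I}_W$. The reverse inclusion holds because $\cC$ is stable under extensions.
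\end{proof}

The colimit defining $\Sat^{G,I}$ is also the limit along the right adjoints of the inclusions. These send an object to its largest subobject supported on $Z_{I,W}$. Indeed, if $\cA'\subset\cA$ is the largest subobject supported on $Z_W$, then $\Phi(\cA/\cA')$ has no nonzero subobject supported on $Z_{I,W}$, by (1). Thus $\Sat^{G,I}$ is a full subcategory of $\MTM(L^+_IG\backslash\Gr_{G,I})$, and Theorem \ref{intro.global} follows. From now on we regard $F$ as an exact faithful functor $\Sat^{G,I}\to\MTM(S)$.

\subsection{Fusion}\label{fusion}
Let $\cB\in\Sat^{G,I}$ and $\cB'\in\Sat^{G,I'}$ be bounded. Let $\Omega\subset X^{I\sqcup I'}$ be the open locus where $x_i\ne x_{i'}$ for all $i\in I$ and $i'\in I'$. The external fusion product $\cB*\cB'$ is the intermediate extension of $\pH^0(\cB\boxtimes\cB')|_\Omega$.

By factorization, $\Phi(\cA\boxtimes\cA')$ and $\Phi\cA\boxtimes\Phi\cA'$ agree over $\Omega$. So Lemma \ref{untwist} and Proposition \ref{global} give
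\begin{equation}\label{fusionformula}
\Phi\cA*\Phi\cA'=\Phi\big(\pH^0(\cA\boxtimes\cA')\big)\in\Sat^{G,I\sqcup I'}.
\end{equation}

Now let $I'=I$, and let $\delta\colon X^I\to X^{I\sqcup I}$ be the diagonal. The functor $\delta^*$ commutes with $F$. It therefore preserves Satake categories, and $\delta^*\Phi$ is t-exact. The tensor product on $\Sat^{G,I}$ is
\[\cB\pstar\cB'=\delta^*(\cB*\cB'),\]
extended to unbounded objects by colimits. By proper base change, $\delta^*\Phi(\cA\boxtimes\cA')$ is the convolution of $\Phi\cA$ and $\Phi\cA'$ over $X^I$. So $\pstar$ is the truncated convolution product.

The motive $F(\cB*\cB')$ is constant, and the K\"unneth formula identifies it over $\Omega$ with the pullback of $F\cB\pot F\cB'$. By Lemma \ref{conf} this identification extends uniquely to $X^{I\sqcup I}$. Its restriction along $\delta$ is an isomorphism
\[\theta\colon F(\cB\pstar\cB')\cong F\cB\pot F\cB'.\]

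The associativity, unit and commutativity constraints of $\boxtimes$ extend uniquely from the loci of distinct points, since all objects involved are intermediate extensions. Restricting to diagonals gives the constraints of $\pstar$. Under $\theta$ they correspond to the constraints of $\pot$, as can be checked over the same loci. The only exception is the Koszul sign caused by the shifts in \eqref{F}. The parity of $\langle2\rho,\nu\rangle$ is constant on connected components, and as in \cite[\S6]{MV} and \cite[\S5.3]{CHS} the commutativity constraint is changed by this sign. The coherence axioms then hold because $F$ is faithful, and $(F,\theta)$ is a symmetric monoidal functor.

\section{Tannakian reconstruction}\label{sect.Tannaka}

\subsection{The dual group}
We state the classical theorem in the form in which we use it. For perverse sheaves on $\Gr(\C)$, the functor $F$ is isomorphic to total cohomology. The isomorphism $\theta$ is defined as above, by transport along the local system formed by the relative weight functors over $\C^2$.

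\begin{theo}\label{classical}
\begin{enumerate}
\item The coalgebra $\colim_W(A^{\mathrm B}_W)^\vee$ is the coordinate ring of a split reductive group $\hat G$ over $\Z$ which is dual to $G$. The $F_\nu$ are the weight spaces for a maximal torus $\hat T$.
\item The isomorphism $\theta$ is $\hat G$-equivariant.
\item Cup product with the first Chern class of the ample determinant line bundle acts on total cohomology by an element of $\bigoplus_a\Lie\hat U_a\otimes\Q$, where $a$ runs through the simple roots. All its components are nonzero.
\end{enumerate}
\end{theo}

Parts (1) and (2) are \cite[Theorem 3.6, \S\S6, 11, 12]{MV}; see also \cite[\S\S8, 13, 14]{BR}. For (3), see \cite{Ginzburg} and \cite[\S5]{YZ}.

Let $\cO_{\lambda,\nu}\subset\Z[\hat G]$ be the $\hat T\times\hat T$-weight space containing the matrix coefficients from weight $\nu$ to weight $\lambda$. The graded group in Theorem \ref{main} is given by the Hopf algebra
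\[\cO=\bigoplus_{\lambda,\nu}\cO_{\lambda,\nu}\otimes\Z(\langle\rho,\lambda-\nu\rangle)\in\MTM(S),\]
and $\Rep_{\hat G^I}(\MTM(S))$ is the category of $\cO^{\otimes I}$-comodules. In this grading $\Lie\hat U_a$ has twist $-1$. Each component in (3) is a positive multiple of a unique generator of $\Lie\hat U_a$. As Chern classes take values in $\Z(1)$, this gives isomorphisms $\Lie\hat U_a\cong\Z(-1)$ which do not depend on the choice of $\sqrt{-1}$. There is a unique isomorphism with the given pinned dual group which respects them.

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{The equivalence}
First consider a single copy of $G$, over $\Spec\Z$. The algebra $A_W$ is free, so by \eqref{free} it is a graded ring. By Lemma \ref{realize}, its underlying ring is $A^{\mathrm B}_W$. The summand $\pH^0F_\lambda\sL_\nu\Z$ realizes to the natural transformations $F_\nu\to F_\lambda$. By Proposition \ref{monad} it has twist $-\langle\rho,\lambda-\nu\rangle$, which determines the grading.

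For $W\subset W'$, the inclusion of module categories is restriction along the map $A_{W'}\to A_W$ given by acting on $1\in F(P_W)$. This map is compatible with realizations by Lemma \ref{realize}. It is surjective, since its image corresponds to a subobject of $P_W$, and so is an $A_W$-submodule containing $1$. By Theorem \ref{classical}(1), the coalgebra $\cO$ is therefore the union of the $\cO_W=A_W^\vee$, and the quotients $\cO/\cO_W$ are free. By Lemma \ref{realize}, the same holds over $S$.

For $G^I$ and $W=\prod W_i$, put $\cO_W=\bigotimes\cO_{W_i}$. Propositions \ref{monad} and \ref{global} and \eqref{products} identify $\Sat^{G,I}_W$ with the category of $\cO_W$-comodules. An $\cO^{\otimes I}$-comodule $M$ has the largest $\cO_W$-subcomodule
\[M_W=\ker\big(M\to M\otimes(\cO^{\otimes I}/\cO_W)\big).\]
Filtered colimits are exact. So $M=\colim_WM_W$, and $M\mapsto M_W$ commutes with filtered colimits. The category of $\cO^{\otimes I}$-comodules is thus the limit of the categories of $\cO_W$-comodules along these right adjoints. Hence $F$ lifts to an equivalence
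\[\Sat^{G,I}\cong\Rep_{\hat G^I}(\MTM(S)).\]

\subsubsection*{Monoidality}
The unit object goes to the trivial representation, since $\cO_{\{0\}}=\Z\cdot1$. By \S\ref{fusion}, it remains to show that $\theta$ is a map of comodules.

Both sides of $\theta$ are right exact in each variable, and they commute with filtered colimits and with tensoring by objects of $\MTM(S)$. Every bounded object is a quotient of some $\Phi(P_W)\otimes M$. So we may assume that $\cB=\cB'=\Phi(\boxtimes_iP_{W_i})$.

We next reduce to a single index. Consider the open locus in $X^{I\sqcup I}$ where the pairs $\{x_i,x_i'\}$, for $i\in I$, are mutually disjoint. It contains the open stratum and $\delta(X^\circ)$. Over it, factorization identifies $\cB*\cB$ with $\boxtimes_i(\Phi P_{W_i}*\Phi P_{W_i})$. So $\cB\pstar\cB$ corresponds to the exterior product of the convolutions for the individual indices, and $\theta$ is the tensor product of their isomorphisms $\theta$. This holds up to Koszul signs, which are constant on connected components and so commute with the coaction. By \eqref{products}, we may assume $|I|=1$.

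Write $P=P_W$. Since $F(P)$ is free, $P\boxtimes P$ is already mixed Tate. By \eqref{fusionformula}, we then have $\cB\pstar\cB=\delta^*\Phi(P\boxtimes P)$, with no truncation. It corresponds under $\Phi$ to its fiber at the origin, which is the local convolution $P\star P$. These constructions commute with realizations. So does $\theta$, because it comes from the unique extension of the K\"unneth isomorphism. The motive $F(P\star P)\cong F(P)\otimes F(P)$ is free, so by Lemma \ref{realize} the coactions on both sides commute with realizations as well.

The equivariance of $\theta$ over $S$ therefore follows from its equivariance over $\Spec\Z$. There it is an equality between two maps of free motives
\[F(P\star P)\to F(P)\otimes F(P)\otimes\cO.\]
By \eqref{free}, this can be checked after Betti realization, where it is Theorem \ref{classical}(2).

\subsubsection*{Independence of choices}
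The construction uses no pinning of $G$, and by Proposition \ref{global}(2) it does not depend on the ordering of $I$. Any other pair $T'\subset B'$ over $\Z$ is conjugate to $T\subset B$ by some $g\in G(\Z)$, because $T$-torsors over $\Z$ are trivial. By equivariance, $g$ induces an isomorphism $F\cong F'$ of fiber functors which is compatible with $\theta$ and with realizations.

Since $G(\C)$ is connected, the Betti realization of this isomorphism is the one obtained by identifying both functors with total cohomology. It therefore respects the pinned groups of Theorem \ref{classical}, and it identifies the two equivalences. It does not depend on $g$, because it is determined by its values on the $P_W$ over $\Spec\Z$, and these are determined by their Betti realizations. \qed

\end{document}
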